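\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,dsfont,geometry,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Uniform consistency and efficient stereological estimation\\ for Poisson-Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Jagt, Jongbloed and Vittorietti introduced an estimator for the weight distribution function $F$ of a Poisson-Laguerre tessellation and proved that it converges at every fixed point. We determine when it converges uniformly up to the largest observed weight. For cubic windows, this holds almost surely if and only if $F$ is bounded, and in probability if and only if $F$ satisfies an explicit growth condition. We then answer their question on sectional tessellations: the untruncated isotonic estimator is strongly consistent, without any condition on the underlying distribution function $H$. For bounded continuous $H$ it converges uniformly on the half-line in probability, but in general not almost surely. Finally, we derive its limit distribution, show that it is inefficient, and construct an estimator which attains the local asymptotic minimax bound.
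\end{abstract}

\section{Introduction}

Laguerre tessellations are a standard model for foams and polycrystals. In the Poisson-Laguerre tessellation \cite{LZ,GW} the weighted generators form a Poisson process on $\RR^d\times(0,\infty)$ with intensity measure $\nu_d\times\FF$. The parameter is the function $F(z)=\FF((0,z])$. It is hard to estimate for large $z$, because a generator with a large weight usually has an empty cell and leaves no trace in the data.

Van der Jagt, Jongbloed and Vittorietti \cite{JJV} defined an estimator $\hat F_n^0$ by a recursion over the generators which lie in their own cell. They proved that $\hat F_n^0(z)\to F(z)$ almost surely for each $z$, as the observation window grows. They also treated the stereological problem, in which the observed tessellation is a section of a higher dimensional one with weight distribution function $H$. Their isotonic estimator $\hat H_n$ is the slope of a convex minorant taken over the entire range of observed weights. They proved consistency for a version $\hat H_n^M$ truncated at a fixed level $M$. The consistency of $\hat H_n$ itself, which is the estimator used in their simulations, was left open.

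Since then, Bhattacharjee, Gusakova and Hirsch \cite{BGH} have proved functional central limit theorems on compact intervals for the empirical process from which $\hat F_n^0$ is computed; see also \cite{BG}. The recovery of the generators from the cells is studied in \cite{JJV2}. To our knowledge, no result describes $\hat F_n^0$ outside a fixed compact interval, and no rate of convergence is known for the stereological problem. We prove the following.
\begin{itemize}
\item If $F$ is bounded, then $\sup_{z\ge0}|\hat F_n^0(z)-F(z)|\to0$ almost surely. In particular the intensity of all generators, visible or not, is estimated consistently. For cubic windows we give necessary and sufficient conditions for uniform convergence on the range of the data, both almost surely and in probability (Theorem \ref{thm_F}).
\item The estimator $\hat H_n$ is strongly consistent for every $H$ (Theorem \ref{thm_H}). For bounded continuous $H$ it is uniformly consistent on $[0,\infty)$ in probability. The almost sure version of this statement is false, but becomes true after a simple modification of the estimator (Theorem \ref{thm_Hunif}).
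\item At points of regular increase of $H$, the estimator $\hat H_n$ is asymptotically normal with rate $\sqrt{v/\log v}$, where $v$ is the volume of the window. Its variance is strictly larger than the local asymptotic minimax bound, which another estimator attains (Theorems \ref{thm_clt} and \ref{thm_lam}).
\end{itemize}

The main obstacle is that the recursion defining $\hat F_n^0$ exponentiates its own earlier errors. We control this feedback up to the level at which the data run out. The corresponding question for censored data was settled by Stute and Wang \cite{SW}, by other methods.

Section \ref{sec_eff} borrows from two sources. The rate $\sqrt{v/\log v}$ and the dependence of the variance on local smoothness are known for independent observations in Wicksell's problem, through the work of Groeneboom and Jongbloed \cite{GJ}, Golubev and Levit \cite{GL}, and Gili, Jongbloed and van der Vaart \cite{GJV}. The likelihood of a Poisson process seen through a stopping set is a known tool \cite{Zuyev,BR,LM}, and the estimator it leads to has the Nelson-Aalen form \cite{Aalen}.

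Section \ref{sec_prelim} fixes notation, and section \ref{sec_model} describes the model. Section \ref{sec_F} deals with $\hat F_n^0$ and section \ref{sec_H} with the consistency of $\hat H_n$. Limit distributions and efficiency follow in section \ref{sec_eff}. All lemmas are proven in Appendix \ref{app}.

\section{Preliminaries}\label{sec_prelim}

We write $\nu_d$ for Lebesgue measure, $\kappa_d$ for the volume of the unit ball, and $\mu(g)=\int g\dd\mu$. The positive constants $c,C$ may change from line to line and may depend on the model, but not on $n$. The multivariate Mecke equation \cite[Theorem 4.4]{LP} is used repeatedly.

The windows $W_1\subset W_2\subset\dots$ are compact convex subsets of $\RR^d$, $d\ge2$, whose inradii $\varrho_n$ tend to infinity. Discarding finitely many windows, we assume $\varrho_n\ge2$. Put
\[
v_n=\nu_d(W_n),\qquad j=j(n)=\lfloor\log v_n\rfloor,\qquad \mathcal I_j=\{n:j(n)=j\}.
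\]
Let $W\oplus r$ and $W\ominus r$ be the outer and inner parallel sets of $W$ at distance $r$. Comparison with homothetic copies of $W_n$ gives
\begin{equation}\label{eq_windows}
\nu_d(W_n\oplus r)\le(1+r/\varrho_n)^dv_n,\qquad \nu_d(W_n\ominus r)\ge(1-r/\varrho_n)_+^dv_n.
\end{equation}
In particular $W_n\oplus r$ is covered by $C(1+r)^dv_n$ unit cubes.

For a signed measure $\xi$ and an interval $I$, let $\|\xi\|_I$ be the supremum of $|\xi(I')|$ over the intervals $I'\subset I$. Splitting a function $g$ of bounded variation into monotone parts and integrating over their level sets, we get
\begin{equation}\label{eq_abel}
\|g\,\xi\|_I\le\big(\sup\nolimits_I|g|+\mathrm{TV}_I(g)\big)\|\xi\|_I.
\end{equation}
We also need a maximal inequality, a special case of \cite[Theorem 10.2]{Bill}. If $S_0=0$ and $\EE(S_l-S_i)^4\le b^2(l-i)^2$ for $0\le i<l\le L$, then
\begin{equation}\label{eq_max}
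\PP\Big(\max_{l\le L}|S_l|\ge x\sqrt{bL}\Big)\le Cx^{-4}.
\end{equation}
Finally, for a function $U$ write $U[a,b]=(U(b)-U(a))/(b-a)$.

\begin{lemma}\label{lem_gcm}
Let $U$ be continuous on $[0,L]$, and let $\hat U^r$ and $\hat U^l$ be the right and left derivatives of its greatest convex minorant. Then $\hat U^l(L)=\sup_{a<L}U[a,L]$, and for $0\le a_0<z<b_0\le L$,
\[
\inf_{z\le b\le L}U[a_0,b]\le\hat U^r(z)\le\sup_{0\le a\le z}U[a,b_0].
\]
\end{lemma}

\section{Poisson-Laguerre tessellations}\label{sec_model}

Let $\eta$ be a Poisson process on $\RR^d\times(0,\infty)$ with intensity measure $\nu_d\times\FF$, where $\FF\neq0$ and $F(t)=\FF((0,t])<\infty$ for all $t$. Atoms of $\FF$ are allowed. The \emph{coverage time} of $y\in\RR^d$ is
\[
\tau(y)=\min_{(x,h)\in\eta}\big(\|y-x\|^2+h\big).
\]
The cell of $(x,h)\in\eta$ is the set of $y$ at which $(x,h)$ attains this minimum. Generators with a non-empty cell are called extreme. As in \cite{JJV}, the data consist of the extreme points with $x\in W_n$ and their cells. Define
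\[
k(s)=\kappa_d\,s_+^{d/2},\qquad\phi(t)=\int k(t-s)\dd F(s),\qquad q(t)=\PP(\tau(0)\ge t)=e^{-\phi(t)}.
\]
The function $\sqrt\tau$ is a minimum of $1$-Lipschitz functions. So if $B$ is covered by $L$ unit cubes, then
\begin{equation}\label{eq_cover}
\PP\Big(\sup\nolimits_B\tau\ge(\sqrt t+\sqrt d)^2\Big)\le Lq(t).
\end{equation}

It is natural to measure weights on the scale of $\phi$. For $u\ge0$ let $t_u=\max\{t\ge0:\phi(t)\le u\}$, and cut the weight axis into the \emph{layers}
\[
L_0=(0,t_0],\qquad L_i=(t_{i-1},t_i],\quad i\ge1.
\]
Since $\phi$ is convex, $\phi(t)\ge ct$ for large $t$ and $u\mapsto t_u$ is concave. Hence every layer has length at most $t_1$, and $t_u\le(u/u')t_{u'}$ for $0<u'\le u$.

A generator $(x,h)$ lies in its own cell if and only if $\tau(x)\ge h$. This event depends only on the generators of weight strictly less than $h$. Let $N_n$ be the counting measure of the weights of the generators in $W_n$ which lie in their own cell. It is finite, and we denote its largest atom by $h_n^+$ (with $h_n^+=0$ if $N_n=0$). The estimator $\hat F_n^0$ of \cite[section 4]{JJV} is the step function determined recursively by
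\begin{equation}\label{eq_F0}
\mathrm d\hat F_n^0=v_n^{-1}e^{\hat\phi_n}\dd N_n,\qquad\hat\phi_n(t)=\int k(t-s)\dd\hat F_n^0(s).
\end{equation}
To analyse it, we introduce
\[
V_n(t)=\nu_d\{x\in W_n:\tau(x)\ge t\},\qquad \mathrm d\xi_n=\mathrm dN_n-V_n\dd F,\qquad\mathrm d\mu_n=v_n^{-1}e^{\phi}\dd N_n,
\]
together with $\delta_n=\hat\phi_n-\phi$ and $e_n(t)=\int k(t-s)\dd(\mu_n-\FF)(s)$. Then $\mathrm d\hat F_n^0=e^{\delta_n}\dd\mu_n$, and
\begin{equation}\label{eq_volterra}
\delta_n(t)=e_n(t)+\int_{(0,t)}k(t-s)\big(e^{\delta_n(s)}-1\big)\dd\mu_n(s).
\end{equation}

\begin{lemma}\label{lem_var}
\emph{(i)} For all $t\ge0$ and all bounded Borel sets $B$, $\Var\nu_d\{x\in B:\tau(x)\ge t\}\le C\nu_d(B)q(t)$. For $t\le M$ one may take $C=\kappa_d(4M)^{d/2}$.

\emph{(ii)} If $\int(|g|+g^2)q\dd F<\infty$, then $\EE\xi_n(g)=0$ and $\EE\xi_n(g)^2=v_n\int g^2q\dd F$.

\emph{(iii)} If $g\ge0$ is bounded and vanishes outside $(0,T]$, then $\EE\mu_n(g)=\FF(g)$ and
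\[
\Var\mu_n(g)\le Cv_n^{-1}e^{\phi(T)}\big(\FF(g^2)+\FF(g)^2\big).
\]
\end{lemma}

\section{Uniform consistency of the inverse estimator}\label{sec_F}

\subsection{Stability of the recursion}

The first lemma makes a variance bound uniform over a family of functions and over all windows of comparable size. The second is a crude stability bound which holds for every $F$.

\begin{lemma}\label{lem_bracket}
Let $\mathcal G$ be either the family of indicators of the initial segments, open or closed on the right, of a bounded interval, or the family $\{k(t-\cdot):0\le t\le T\}$. Suppose that $B\ge1$, and that $\FF(g)\le B$ and $\Var\mu_n(g)\le\varsigma^2$ for all $g\in\mathcal G$ and $n\in\mathcal I_j$. Then, for $0<\eps\le1$,
\[
\PP\Big(\max_{n\in\mathcal I_j}\sup_{g\in\mathcal G}|\mu_n(g)-\FF(g)|>5B\eps\Big)\le C\varsigma^2\eps^{-4}.
\]
\end{lemma}

\begin{lemma}\label{lem_gronwall}
If $e^{2\phi(T)+1}\sup_{[0,T]}|e_n|<1$, then $\sup_{[0,T]}|\delta_n|\le e^{2\phi(T)+1}\sup_{[0,T]}|e_n|$.
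\end{lemma}

Lemma \ref{lem_gronwall} is useful only while $\phi(T)$ is a small fraction of $\log v_n$. The next result reaches $\phi(T)=\lfloor\log v_n\rfloor$.

\begin{proposition}\label{prop_main}
Suppose that $\FF(L_i)\to0$. For each $\eps>0$ there is a constant $C_\eps$ such that for all integers $0\le l\le j$,
\[
\PP\Big(\max_{n\in\mathcal I_j}\sup_{t\le t_l}\big(|\delta_n(t)|+|\hat F_n^0(t)-F(t)|\big)>\eps\Big)\le C_\eps\sum_{i=0}^le^{-(j-i)/2}\FF(L_i).
\]
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $\eps$, $l$ or $j$, so it suffices to bound the supremum by $C\eps$ for small $\eps$. Put $\eps_i=\eps e^{-(j-i)/8}$. Apply Lemma \ref{lem_bracket} to the initial segments of $L_i$, with accuracy $\eps_i$ and $B=1+\sup_i\FF(L_i)$. By Lemma \ref{lem_var}(iii) we may take $\varsigma^2=Ce^{i-j}\FF(L_i)$. Thus, outside an event of probability at most $C\eps^{-4}\sum_{i\le l}e^{-(j-i)/2}\FF(L_i)$,
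\begin{equation}\label{eq_good}
|\mu_n((0,t])-F(t)|\le C\sum_{i'\le i}\eps_{i'}\le C\eps_i\qquad(t\in L_i,\ i\le l,\ n\in\mathcal I_j).
\end{equation}
From here on the argument is deterministic. If $s\in L_{i'}$ and $t\in L_i$ with $i'\le i$, then $t-s\le t_1(i-i'+1)$. Integration by parts and \eqref{eq_good} give, for $t\in L_i$,
\[
|e_n(t)|\le\int_0^tk'(t-s)\,|\mu_n((0,s])-F(s)|\dd s\le C\sum_{i'\le i}(i-i'+1)^{d/2}\eps_{i'}\le C\eps_i.
\]
Let $\Gamma=\sum_{r\ge0}k(t_1(r+1))e^{-r/8}$, and fix $i_0$ such that $\FF(L_i)\le1/(8\Gamma)$ for $i>i_0$. For small $\eps$, \eqref{eq_good} gives $\mu_n(L_i)\le1/(4\Gamma)$ for $i_0<i\le l$, and Lemma \ref{lem_gronwall} gives $|\delta_n|\le C\eps_i$ on $L_i$ for $i\le\min\{i_0,l\}$.

The function $\delta_n$ is continuous and $\delta_n(0)=0$. Let $T$ be the first point of $[0,t_l]$ where $|\delta_n|=1$, or $T=t_l$ if there is none. Let $D$ be the least constant such that $|\delta_n|\le D\eps_i$ on $L_i\cap(0,T]$ for all $i\le l$. Since $|e^x-1|\le2|x|$ for $|x|\le1$, equation \eqref{eq_volterra} shows that for $t\in L_i\cap(0,T]$,
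\[
|\delta_n(t)|\le C\eps_i+2\sum_{i'\le i}k\big(t_1(i-i'+1)\big)\int_{L_{i'}\cap(0,t)}|\delta_n|\dd\mu_n\le C\eps_i+\tfrac12D\eps_i.
\]
In the last step the terms with $i'\le i_0$ are absorbed in $C\eps_i$. Hence $D\le C$, and $T=t_l$ for small $\eps$. Finally, for $t\le t_l$,
\[
|\hat F_n^0(t)-\mu_n((0,t])|\le2D\sum_{i\le l}\eps_i\,\mu_n(L_i)\le C\eps.
\]
Together with \eqref{eq_good} this finishes the proof.
\end{proof}

\subsection{Consistency}

The negative results of this paper are obtained by inserting one or two generators into a typical configuration. The following lemma shows that the resulting rare configurations occur infinitely often.

\begin{lemma}\label{lem_insert}
Let $W_n=[-n,n]^d$, $Q_1=[7n/8,n]^d$, $Q_2=-Q_1$, $l\in\{1,2\}$ and $A>0$. For each large $r$, with $n=2^r$, let the following be given: an interval $I=(a,a']$ with $a'\le n$ and $v_nq(a')\ge A$, a Borel set $S\subset I^l$, an event $B_r\subset\{N_n(I)=0\}$, and an event $E_r$ determined by $N_n$. Suppose that every configuration in $B_r$ is turned into one in $E_r$ by adding any points $(x_i,s_i)_{i\le l}$ with $x_i\in Q_i$, $\tau(x_i)\ge a'$ and $(s_i)_{i\le l}\in S$. If $\sum_r(v_nq(a'))^l\,\FF^l(S)=\infty$, then
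\[
\PP(E_r\text{ infinitely often})\ge\liminf_{r\to\infty}\PP(B_r)-C/A.
\]
\end{lemma}

\begin{theorem}[Uniform consistency of $\hat F_n^0$]\label{thm_F}
Let $D_n=\sup_{z\le h_n^+}|\hat F_n^0(z)-F(z)|$.
\begin{enumerate}
\item[(a)] If $\FF(L_i)\to0$, then $D_n\to0$ in probability.
\item[(b)] If $F$ is bounded, then $\sup_{z\ge0}|\hat F_n^0(z)-F(z)|\to0$ almost surely.
\item[(c)] Let $W_n=[-n,n]^d$. Then $D_n\to0$ in probability only if $\FF(L_i)\to0$, and $D_n\to0$ almost surely only if $F$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(a), (b). Put $\pi_j=\sum_{i\ge0}e^{-|i-j|/2}\FF(L_i)$. Since $N_n$ increases with $n$, Markov's inequality gives
\begin{equation}\label{eq_top}
\PP\Big(\max_{n\in\mathcal I_j}h_n^+>t_j\Big)\le e^{j+1}\int_{(t_j,\infty)}q\dd F\le e^2\pi_j.
\end{equation}
By Proposition \ref{prop_main} with $l=j$, outside an event of probability $C_\eps\pi_j$ we have $h_n^+\le t_j$ and $\sup_{[0,t_j]}|\hat F_n^0-F|\le\eps$ for all $n\in\mathcal I_j$. If $\FF(L_i)\to0$ then $\pi_j\to0$, which proves (a). If $F$ is bounded, then $\sum_j\pi_j\le CF(\infty)$ and the Borel-Cantelli lemma applies. Beyond $t_j$ the estimator is then constant, while $F$ increases by $F(\infty)-F(t_j)\to0$. This proves (b).

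(c) Suppose that $\FF(L_i)\not\to0$. Then there are $\beta>0$ and a subsequence of layers along which one of the two cases below holds. Choose $n=n(i)$ with $v_ne^{-i}\to A$, where $A$ is a large constant.

\emph{Case 1: $\FF(L_i)\ge3\beta$, and the largest atom in $L_i$ tends to zero.} Choose disjoint intervals $I,I'\subset L_i$, with $I$ to the left of $I'$, whose masses tend to $\beta$. For large $A$ and $i$, Lemma \ref{lem_var}(iii) gives $\PP(N_n(I')=0)\le1/4$, and Markov's inequality gives $\PP(N_n(I)>12A\beta)\le1/4$. Outside these two events $I\subset(0,h_n^+]$, and $I$ contains an interval of mass at least $(\beta-o(1))/(12A\beta+1)$ in which $\hat F_n^0$ has no jump. This mass is at most $2D_n$.

\emph{Case 2: $L_i$ contains an atom $s$ of mass $m\ge\beta$.} Condition on the generators of weight less than $s$. Then $N=N_n(\{s\})$ is Poisson with mean $\lambda=mV_n(s)$, and the jump of $\hat F_n^0$ at $s$ is $wN$ for a fixed number $w$. For large $A$, Lemma \ref{lem_var}(i) shows that with probability at least $1/2$ we have $A/2\le V_n(s)\le4A$, and hence $\lambda\ge1$. In that case each of the events $\{1\le N\le\lambda\}$ and $\{N\ge\lambda+1\}$ has conditional probability at least an absolute constant. Let $\eps<\min\{\beta/2,1/(16A)\}$. If both events contained a value of $N$ with $|wN-m|\le\eps$, then
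\[
1+\frac1\lambda\le\frac{m+\eps}{m-\eps}\le1+\frac{4\eps}{m},
\]
contradicting $\lambda\le4Am$. So $2D_n>\eps$ on one of the two events.

In both cases $D_n$ does not tend to zero in probability. For the last claim we may therefore assume that $\FF(L_i)\to0$ and that $F$ is unbounded. Let $A\ge e$, and apply Lemma \ref{lem_insert} with $l=1$,
\[
S=I=\{t:A\le v_nq(t)<2^dA\},\qquad B_r=\{N_n(I)=0\}\cap\{\delta_n\ge-1\text{ on }[0,t_j]\}.
\]
For $n=2^r$ these intervals tile a half-line, so $\sum_r\FF(I)=\infty$. Moreover $I\subset(0,t_j]$ and $\FF(I)\to0$. Thus $\PP(B_r)\to1$ by Proposition \ref{prop_main} and Markov's inequality. Inserting a generator of weight $s\in I$ does not change $\hat\phi_n(s)$. It therefore creates a jump of $\hat F_n^0$ of size at least $1/(e2^dA)$, while the jump of $F$ at $s$ is at most $\FF(I)$. So we may take $E_r=\{D_n\ge1/(3e2^dA)\}$. Letting $A\to\infty$, we find that $\limsup_nD_n>0$ almost surely.
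\end{proof}

\begin{example}
If $F(t)=t^\beta$ with $\beta>0$, then $F(t_u)$ is a multiple of $u^{\beta/(\beta+d/2)}$. For cubic windows, $D_n$ tends to zero in probability but not almost surely. If $F(t)=e^t-1$, then $F(t_u)\sim cu$, and $D_n$ does not tend to zero in probability.
\end{example}

\section{Stereology}\label{sec_H}

From now on the observed tessellation is a hyperplane section of a Poisson-Laguerre tessellation in $\RR^{d+1}$, with weight distribution function $H\neq0$. The function $H$ need not be bounded or continuous. By \cite{GW} and \cite[section 6]{JJV}, the section follows the model of section \ref{sec_model}, with
\[
F(t)=2\int\sqrt{(t-s)_+}\dd H(s),\qquad U(t):=\int_0^tH(s)\dd s=\frac2\pi\int\sqrt{(t-s)_+}\dd F(s).
\]
The function $F$ is unbounded and has the density $f(t)=\int_{(0,t)}(t-s)^{-1/2}\dd H(s)$. A Beta integral gives $\phi(t)=\kappa_{d+1}\int(t-s)_+^{(d+1)/2}\dd H(s)$. Let
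\begin{equation}\label{eq_Un}
U_n(t)=\frac2\pi\int\sqrt{(t-s)_+}\dd\hat F_n^0(s)=\frac1\pi\int_0^t\frac{\hat F_n^0(s)}{\sqrt{t-s}}\dd s.
\end{equation}
The isotonic estimator $\hat H_n$ of \cite{JJV} is the right derivative of the greatest convex minorant of $U_n$ on $[0,h_n^+]$. On $[h_n^+,\infty]$ it equals the left derivative at $h_n^+$. The truncated estimator $\hat H_n^M$ is obtained by replacing $h_n^+$ with $\min\{h_n^+,M\}$.

For $a<b$ we have $\pi U[a,b]=\int g_{a,b}\dd F$ and $\pi U_n[a,b]=\int g_{a,b}\dd\hat F_n^0$, where
\[
g_{a,b}(t)=\frac{2\big(\sqrt{(b-t)_+}-\sqrt{(a-t)_+}\big)}{b-a}.
\]
This kernel increases up to $a$, then decreases, and vanishes from $b$ on. For $t<b$ and $a\le z\le b$ it satisfies
\begin{equation}\label{eq_kernel}
g_{a,b}(t)\le2\min\big\{(b-a)^{-1/2},\,(b-t)^{-1/2},\,|z-t|^{-1/2}\big\}.
\end{equation}

\begin{lemma}\label{lem_top}
For $0<\theta\le1$, almost surely $\limsup_nh_n^+/t_{\theta j}\le1/\theta$.
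\end{lemma}

\begin{theorem}[Global consistency of $\hat H_n$]\label{thm_H}
With probability one, for all $z>0$,
\[
H(z-)\le\liminf_{n\to\infty}\hat H_n(z)\le\limsup_{n\to\infty}\hat H_n(z)\le H(z).
\]
If $H(z)<H(\infty)$, there is an $M>z$ such that almost surely $\hat H_n(z)=\hat H_n^M(z)$ for all large $n$.
\end{theorem}

\begin{proof}
The minorant could be pulled down by small values of $U_n$ far to the right. We exclude this by showing that, almost surely,
\begin{equation}\label{eq_star}
\lim_{M\to\infty}\liminf_{n\to\infty}\inf_{M\le t\le h_n^+}\frac{U_n(t)}t\ge H(\infty).
\end{equation}
Since $U_n$ is non-decreasing, Lemma \ref{lem_top} has the following consequence. If $\lambda\ge0$ and $U_n(t)\ge\lambda t$ on $[M,t_{\theta j}]$ for all large $n$, then the limit inferior in \eqref{eq_star} is at least $\theta\lambda$.

Let $H$ be bounded. Then $\FF(L_i)\le F(t_i)-F(t_i-t_1)\to0$ by dominated convergence. Fix $\theta<1$. For $l=\lceil\theta j\rceil$ the bound of Proposition \ref{prop_main} is summable in $j$. By \eqref{eq_Un}, almost surely for all large $n$,
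\begin{equation}\label{eq_bulk}
|U_n(t)-U(t)|\le\sqrt t\qquad(t\le t_{\theta j}).
\end{equation}
So we may take $\lambda=U(M)/M-M^{-1/2}$, which tends to $H(\infty)$. Letting $\theta\uparrow1$ gives \eqref{eq_star}.

Let $H$ be unbounded. Now $F$ may grow arbitrarily fast, but one fixed $\theta>0$ will suffice. Apply Lemma \ref{lem_bracket} to $\{k(t-\cdot):t\le T\}$, with $B=j/40$, $T=t_B\le Cj$ and $\eps=e^{-j/10}$. By Lemma \ref{lem_var}(iii) we may take $\varsigma^2=Ce^{B-j}(k(T)B+B^2)$, so $\varsigma^2\eps^{-4}$ is summable in $j$. By Lemma \ref{lem_gronwall}, almost surely $\sup_{[0,T]}|\delta_n|\le Cje^{-j/20}\le1$ for all large $n$. Comparing \eqref{eq_F0} with \eqref{eq_Un} gives $\hat\phi_n(t)\le Ct^{(d-1)/2}U_n(t)$. Therefore
\[
\frac{U_n(t)}t\ge c\,\frac{\phi(t)-1}{t^{(d+1)/2}}\qquad(0<t\le t_{j/40}).
\]
As $\phi(t)/t^{(d+1)/2}\to\kappa_{d+1}H(\infty)=\infty$, \eqref{eq_star} follows.

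By \cite[section 4.2]{JJV}, almost surely $\hat F_n^0\to F$ pointwise. Hence $h_n^+\to\infty$, and the monotone functions $U_n$ converge to $U$ uniformly on compact intervals. Fix $0\le a_0<z<b_0$. Lemma \ref{lem_gcm} gives $\limsup_n\hat H_n(z)\le H(b_0)$. Uniformly in $b\in[z,M]$ we have $U_n[a_0,b]\ge H(a_0)-o(1)$, and for $b\in[M,h_n^+]$ we have $U_n[a_0,b]\ge U_n(b)/b-U_n(a_0)/M$. Letting $M\to\infty$, Lemma \ref{lem_gcm} and \eqref{eq_star} give $\liminf_n\hat H_n(z)\ge H(a_0)$. Now let $a_0\uparrow z$ and $b_0\downarrow z$.

If $H(z)<H(\infty)$, choose $z<z'<M$ with $H(z)<H(z'-)$. Eventually $\hat H_n(z)<\hat H_n(z')$, so the minorant touches $U_n$ at a point of $(z,z']$. To the left of this point the minorants on $[0,h_n^+]$ and on $[0,M]$ coincide.
\end{proof}

For bounded $H$ one would like the convergence to be uniform on the half-line, as in Theorem \ref{thm_F}(b). Here the mode of convergence matters.

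\begin{theorem}[Uniform consistency of $\hat H_n$]\label{thm_Hunif}
Let $H$ be bounded and continuous.
\begin{enumerate}
\item[(a)] $\sup_{z\ge0}|\hat H_n(z)-H(z)|\to0$ in probability.
\item[(b)] $\sup_{z\ge0}|\hat H_n(\min\{z,h_n^+/2\})-H(z)|\to0$ almost surely.
\item[(c)] If $H$ is eventually constant and $W_n=[-n,n]^d$, then $\limsup_n\hat H_n(\infty)=\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
The estimators are non-negative and monotone, and $H$ is continuous on $[0,\infty]$. In view of Theorem \ref{thm_H}, for (a) and (b) we only need to bound the final value of the estimator by $H(\infty)+o(1)$.

(a) Put $\Phi_n(b)=\int_{(b-1,b)}(b-t)^{-1/2}\dd\mu_n(t)$. By Lemma \ref{lem_gcm}, $\pi\hat H_n(\infty)=\sup_{a<b}\int g_{a,b}\dd\hat F_n^0$ with $b=h_n^+$. Split this integral at $b-1$. Using $U[a,b]\le H(\infty)$, \eqref{eq_abel} and \eqref{eq_kernel}, we get
\[
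\pi\hat H_n(\infty)\le\pi H(\infty)+CD_n+2\exp\Big(\sup_{[0,h_n^+]}\delta_n\Big)\Phi_n(h_n^+).
\]
By Theorem \ref{thm_F}(a), Proposition \ref{prop_main} and \eqref{eq_top}, it remains to prove that $\Phi_n(h_n^+)\to0$ in probability. For deterministic $b$,
\[
\EE\Phi_n(b)=\int_{(0,b)}\int_{\max\{b-1,s\}}^b\frac{\mathrm dt}{\sqrt{(b-t)(t-s)}}\dd H(s)=:\Phi(b).
\]
The inner integral is at most $\pi$ and tends to zero as $b\to\infty$. Hence $\Phi(b)\to0$.

Fix $A>0$ and choose $a_n\to\infty$ with $v_n\int_{a_n}^\infty q\dd F=A$. Let $\beta_n=\int_{a_n}^\infty\sqrt{\Var V_n}\dd F$. By Lemma \ref{lem_var}(i), splitting according to whether $v_nq\ge K$ or not,
\[
\beta_n\le\frac{CA}{\sqrt K}+C\sum_{i\ge j-\log K}e^{(j-i)/2}\FF(L_i)
\]
for every $K>1$. Thus $\beta_n\to0$. By Lemma \ref{lem_var}(ii), $N_n((a_n,\infty))$ has mean $A$ and standard deviation at most $\sqrt A+\beta_n$. So $\limsup_n\PP(h_n^+\le a_n)\le1/A$.

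The variable $\Phi_n(b)$ depends only on the generators of weight less than $b$. The Mecke equation therefore gives
\[
\EE\int_{a_n}^\infty\min\{\Phi_n,1\}\dd N_n=\int_{a_n}^\infty\EE\big(\min\{\Phi_n,1\}V_n\big)\dd F\le A\sup_{b\ge a_n}\Phi(b)+\beta_n\to0.
\]
If $h_n^+>a_n$, the random integral on the left is at least $\min\{\Phi_n(h_n^+),1\}$. Letting $A\to\infty$ proves (a).

(b) Let $b=3h_n^+/4$. By Lemma \ref{lem_top}, eventually $b\le t_{4j/5}$. Lemma \ref{lem_gcm} and \eqref{eq_bulk} give $\hat H_n(h_n^+/2)\le H(\infty)+8\sqrt b/h_n^+$, which tends to $H(\infty)$.

(c) We write $\asymp$ when the ratio of two quantities stays between positive constants. As $t\to\infty$ we have $f(t)\asymp t^{-1/2}$, $\phi(t)\asymp t^{(d+1)/2}$ and $\phi'(t)\asymp t^{(d-1)/2}$. Hence, for $I=(t_u,t_{u+1}]$ and $u\to\infty$,
\[
|I|\asymp\frac{t_u}u,\qquad\FF(I)\asymp\frac{\sqrt{t_u}}u\asymp u^{-d/(d+1)},\qquad\int_{t_u}^\infty q\dd F\asymp e^{-u}\FF(I).
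\]
Fix $\beta\in(0,1)$ and $K>0$. For $n=2^r$ choose $u$ such that $v_n\int_{t_u}^\infty q\dd F=\beta$. Then $v_ne^{-u}\asymp1/\FF(I)\to\infty$, $u\asymp r$, and eventually $u+1\le j$. Put $w=e^{u-1}/v_n$ and
\[
B_r=\{h_n^+\le t_u\}\cap\{\delta_n\ge-1\text{ on }[0,t_j]\},\qquad S=\{(s_1,s_2)\in I^2:0<s_2-s_1\le(w/K)^2\}.
\]
By Markov's inequality and Proposition \ref{prop_main}, $\liminf_r\PP(B_r)\ge1-\beta$.

Insert two generators as in Lemma \ref{lem_insert}. Afterwards $h_n^+=s_2$, and $\hat F_n^0$ has a jump of size at least $w$ at $s_1$. Consequently
\[
\hat H_n(\infty)\ge U_n[s_1,s_2]\ge\frac{2w}{\pi\sqrt{s_2-s_1}}\ge\frac{2K}\pi.
\]
Since $w^2\asymp\FF(I)^2\asymp|I|/u$, we have $\FF^2(S)\asymp\FF(I)^2/u$. Hence $(v_nq(t_{u+1}))^2\,\FF^2(S)\asymp1/r$, which is not summable. Lemma \ref{lem_insert} applies with arbitrarily large $A$, and shows that $\limsup_n\hat H_n(\infty)\ge2K/\pi$ with probability at least $1-\beta$. Let $\beta\downarrow0$ and $K\to\infty$.
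\end{proof}

Part (c) applies in particular to the uniform distributions used in the simulations of \cite{JJV}.

\section{Efficient estimation from a section}\label{sec_eff}

We call $(H^{(n)})$ a \emph{local sequence} if $\mathrm dH^{(n)}=(1+\beta_n)\dd H$ with $\|\beta_n\|_\infty\to0$. The constant sequence is an example. The associated sectional distribution functions satisfy $\|\mathrm dF^{(n)}/\mathrm dF-1\|_\infty\le\|\beta_n\|_\infty$. To work under a local sequence means that the data in $W_n$ are generated with $H^{(n)}$.

\subsection{Definition of an estimator}

The estimator $\hat F_n^0$ ignores the extreme points which lie outside their own cell. Put
\[
\tau^*(x)=\sup_{y\in\RR^d}\big(\tau(y)-\|y-x\|^2\big),\qquad q^*(t)=\PP(\tau^*(0)\ge t).
\]
Thus $q^*(t)$ is the probability that an added generator of weight $t$ has a non-empty cell. For a compact set $K$ and $T>0$ define
\[
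Z=\big\{(x,h):\|y-x\|^2+h\le\min\{\tau(y),T\}\text{ for some }y\in K\big\}.
\]
Let $N^*$ be the counting measure of the weights of $\eta\cap Z$, and let $V^*(t)=\nu_d\{x:(x,t)\in Z\}$. The function $V^*$ is non-increasing.

\begin{lemma}\label{lem_lik}
Let $g$ be bounded and measurable. The law of $\eta\cap Z$ under $e^g\FF$ has the following density with respect to its law under $\FF$:
\[
\exp\Big(N^*(g)-\int(e^g-1)V^*\dd F\Big).
\]
\end{lemma}

We use two choices of $(K,T)$, and write $N_n^*$, $V_n^*$ for either:
\[
\text{inner: } (K,T)=(W_n\ominus\sqrt{\varrho_n},\ \varrho_n),\qquad\text{outer: } (K,T)=(W_n\oplus\log v_n,\ \log^2v_n).
\]
The outer choice serves only for the lower bound, and only when $\log v_n=o(\varrho_n)$. For the inner choice $Z\subset W_n\times(0,T]$, and $\min\{\tau,T\}$ on $K$ is determined by the extreme points in $W_n$. So $N_n^*$ and $V_n^*$ can be computed from the data, without any edge correction. Formal maximization of the likelihood suggests the following estimator.

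\begin{definition}
With the inner choice and the convention $1/0=0$, let $\hat F_n^*(t)=\int_{(0,t]}\mathrm dN_n^*/V_n^*$. For $M>0$, let $\hat H_n^{*,M}$ be the right derivative of the greatest convex minorant on $[0,M]$ of $t\mapsto\frac2\pi\int\sqrt{(t-s)_+}\dd\hat F_n^*(s)$.
\end{definition}

\begin{lemma}\label{lem_qstar}
The function $q^*$ is continuous, and $q^*(t)>q(t)$ whenever $F(t)>0$. Under any local sequence and for both choices of $(K,T)$, $V_n^*(t)/v_n\to q^*(t)$ in probability for each $t>0$.
\end{lemma}

\subsection{Asymptotic normality}

We treat both estimators together. Let $(\bar N_n,\bar V_n,\bar q)$ stand for $(N_n,V_n,q)$ or for $(N_n^*,V_n^*,q^*)$, and put $\mathrm d\bar\xi_n=\mathrm d\bar N_n-\bar V_n\dd F^{(n)}$. By Lemmas \ref{lem_var} and \ref{lem_qstar}, $\bar V_n(t)/v_n\to\bar q(t)$ in probability.

\begin{lemma}\label{lem_exp}
Work under a local sequence, and let $g,g_n$ be bounded measurable functions with bounded support.

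\emph{(i)} If $\sigma^2\ge\max\{\|g\|_\infty^2,v_n\FF(g^2)\}$ and $n$ is large, then $\EE\bar\xi_n(g)^4\le C\sigma^4$.

\emph{(ii)} If $\|g_n\|_\infty\to0$, $v_n\FF(g_n^2)=O(1)$ and $\int g_n^2\bar V_n\dd F\to\sigma^2$ in probability, then $\bar\xi_n(g_n)\to N(0,\sigma^2)$ in distribution.
\end{lemma}

Fix $z>0$. We assume that for some $\gamma>1/2$ and all small $r>0$,
\begin{equation}\label{eq_smooth}
cr^\gamma\le|H(z\pm r)-H(z)|\le Cr^\gamma.
\end{equation}
This holds with $\gamma=1$ at every point where $H$ has a positive finite derivative. It implies $0<f(z)<\infty$. Define
\[
\sigma_0^2=\frac{f(z)}{2\gamma\pi^2q(z)},\qquad\sigma_*^2=\frac{f(z)}{2\gamma\pi^2q^*(z)}.
\]
By Lemma \ref{lem_qstar}, $\sigma_*^2<\sigma_0^2$.

\begin{theorem}[Asymptotic normality]\label{thm_clt}
Assume \eqref{eq_smooth}, let $M>z$, and put $c_n=\sqrt{v_n/\log v_n}$. Under any local sequence, in distribution,
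\[
c_n\big(\hat H_n^M(z)-H^{(n)}(z)\big)\to N(0,\sigma_0^2),\qquad c_n\big(\hat H_n^{*,M}(z)-H^{(n)}(z)\big)\to N(0,\sigma_*^2).
\]
Under $H$ itself we also have $c_n(\hat H_n(z)-H(z))\to N(0,\sigma_0^2)$.
\end{theorem}

\begin{proof}
The last claim follows from the first and Theorem \ref{thm_H}. Write $v=v_n$, $\alpha=1/(2\gamma)<1$, $r_n=v^{-\alpha}$ and $J_r=[z-r,z+r]\cap(0,M]$. Let $\bar F_n$ be $\hat F_n^0$ or $\hat F_n^*$, and define $\bar U_n$ from $\bar F_n$ as in \eqref{eq_Un}. By Lemmas \ref{lem_var} and \ref{lem_qstar} we may assume that $h_n^+>M$ and $V_n^*(M)>0$.

We have $F[a,b]=\int g_{a,b}\dd H$. By \eqref{eq_kernel}, \eqref{eq_smooth} and dominated convergence, $F'(z)=f(z)$. In particular $\FF(J_r)\le Cr$ for all $r>0$, and integration by parts gives
\begin{equation}\label{eq_log}
\int_0^{z-r}\frac{\mathrm dF(t)}{z-t}\sim f(z)\log(1/r)\qquad(r\downarrow0).
\end{equation}

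\emph{Step 1: the noise.} For $r\ge r_n$, cut $J_r$ into at most $Cvr$ intervals of $F$-mass at most $1/v$. By Lemma \ref{lem_exp}(i), inequality \eqref{eq_max} applies to the partial sums of $\bar\xi_n$ over these intervals. Since $\bar N_n\ge0$ and $\bar V_n\le v$, passing to arbitrary endpoints costs only a constant. Thus $\PP(\|\bar\xi_n\|_{J_r}>x\sqrt{vr})\le Cx^{-4}$. A union bound over the $O(\log v)$ relevant dyadic values of $r$ gives
\[
A_n:=\sup_{r\ge r_n}\frac{\|\bar\xi_n\|_{J_r}}{\sqrt{vr}}=O_\PP\big((\log v)^{1/4}\big),\qquad\|\bar\xi_n\|_{(0,M]}=O_\PP(\sqrt v).
\]
Let $Y_n(r)=\int_{(0,z-r]}(z-t)^{-1/2}\dd\bar\xi_n(t)$. By \eqref{eq_abel},
\begin{equation}\label{eq_shell}
|Y_n(r)-Y_n(r')|\le CA_n\sqrt v\qquad(r_n\le r\le r'\le2r).
\end{equation}
Lemma \ref{lem_exp}(i) gives $\EE(Y_n(2^ir_n)-Y_n(2^lr_n))^4\le Cv^2(l-i)^2$. With \eqref{eq_max} and \eqref{eq_shell} this yields the first statement in
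\begin{equation}\label{eq_Y}
\sup_{r\ge r_n}|Y_n(r)|=O_\PP\big(\sqrt{v\log v}\big),\qquad\frac{Y_n(r_n)}{\sqrt{v\log v}}\to N\big(0,\alpha f(z)\bar q(z)\big).
\end{equation}
The second follows from Lemma \ref{lem_exp}(ii) and \eqref{eq_log}, because $\bar V_n$ is monotone and $\bar q$ is continuous.

\emph{Step 2: the chord slopes.} Let $U^{(n)}$ be the primitive of $H^{(n)}$. We claim that, uniformly in $0\le a\le z\le b\le M$ with $r=b-a\ge r_n$,
\begin{equation}\label{eq_slopes}
\bar U_n[a,b]-U^{(n)}[a,b]=\frac1\pi\int g_{a,b}\dd(\bar F_n-F^{(n)})=\frac{Y_n(r)}{\pi v\bar q(z)}+o_\PP(1/c_n).
\end{equation}
Let $w_n=e^{\hat\phi_n}$ for the first estimator and $w_n=v/V_n^*$ for the second. Then $w_n$ is non-decreasing on $(0,M]$, and there
\[
\mathrm d(\bar F_n-F^{(n)})=v^{-1}w_n\dd\bar\xi_n+(w_n\bar V_n/v-1)\dd F^{(n)}.
\]
For the second estimator the last term vanishes. For the first, define $e_n$ and $\delta_n$ relative to $F^{(n)}$. Integration by parts and Lemma \ref{lem_var}(iii) give $\EE\sup_{[0,M]}|e_n|\le Cv^{-1/2}$, so $\sup_{[0,M]}|\delta_n|=O_\PP(v^{-1/2})$ by Lemma \ref{lem_gronwall}. By \eqref{eq_kernel} and Lemma \ref{lem_var}(i), the last term contributes at most
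\[
2\int_0^M|z-t|^{-1/2}\Big|e^{\delta_n(t)}\frac{V_n(t)}{\EE V_n(t)}-1\Big|\dd F^{(n)}(t)=O_\PP(v^{-1/2}).
\]
In both cases $w_n(t)\to1/\bar q(t)$ in probability.

Next, consider $\tilde g(t)=g_{a,b}(t)-(z-t)^{-1/2}\one\{t\le z-r\}$. Its supremum and total variation are at most $Cr^{-1/2}$ on $J_{2r}$, and at most $Cr(2^ir)^{-3/2}$ on $\{2^ir<z-t\le2^{i+1}r\}$ for $i\ge1$. It vanishes to the right of $J_{2r}$. Applying \eqref{eq_abel} on each piece and summing, we get $|\int\tilde gw_n\dd\bar\xi_n|\le Cw_n(M)A_n\sqrt v$. Finally, for $0<\eps<z$, splitting at $z-\eps$ and using \eqref{eq_abel} gives
\[
\Big|\int_{(0,z-r]}\frac{w_n(z)-w_n(t)}{\sqrt{z-t}}\dd\bar\xi_n(t)\Big|\le\frac{Cw_n(z)}{\sqrt\eps}\|\bar\xi_n\|_{(0,M]}+4\big(w_n(z)-w_n(z-\eps)\big)\sup_{r\ge r_n}|Y_n(r)|.
\]
Since $\eps$ is arbitrary and $\bar q$ is continuous, the left side is $o_\PP(\sqrt{v\log v})$. This proves \eqref{eq_slopes}.

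\emph{Step 3: the minorant.} Put $X_n=Y_n(r_n)/(\pi v\bar q(z))$. We use the upper bound of Lemma \ref{lem_gcm} with $b=z+r_n$. The slope $U^{(n)}[a,b]$ is the average of $H^{(n)}$ over $[a,b]$. By \eqref{eq_smooth} it is at most $H^{(n)}(z)+Cv^{-1/2}$.

If $z-a\le r_n\log^2v$, then \eqref{eq_shell} gives $|Y_n(b-a)-Y_n(r_n)|\le CA_n\sqrt v\log\log v$. By \eqref{eq_slopes},
\[
\bar U_n[a,b]\le H^{(n)}(z)+X_n+o_\PP(1/c_n).
\]
If $z-a>r_n\log^2v$, then \eqref{eq_smooth} and monotonicity give $U^{(n)}[a,b]\le H^{(n)}(z)-cv^{-1/2}(\log v)^{2\gamma}$. By \eqref{eq_Y} this dominates the noise, so the same bound holds with probability tending to one.

The lower bound of Lemma \ref{lem_gcm} with $a=z-r_n$ gives the reverse inequality by the symmetric argument. Hence the estimator equals $H^{(n)}(z)+X_n+o_\PP(1/c_n)$, and \eqref{eq_Y} completes the proof.
\end{proof}

\subsection{A minimax lower bound}

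Let $\ell\ge0$ be bounded, continuous, even, and non-decreasing on $[0,\infty)$. For $0<\eps<1$ and an estimator $\hat\theta$ based on the data in $W_n$, put
\[
R_n(\hat\theta,\eps)=\sup\Big\{\EE_{\tilde H}\,\ell\big(c_n(\hat\theta-\tilde H(z))\big):\mathrm d\tilde H=(1+\beta)\dd H,\ \|\beta\|_\infty\le\eps\Big\}.
\]

\begin{theorem}[Efficiency of $\hat H_n^{*,M}$]\label{thm_lam}
Suppose that $\log v_n=o(\varrho_n)$, and that near $z$ the function $H$ is absolutely continuous with $H'(t)\asymp|t-z|^{\gamma-1}$, where $\gamma>1/2$. Let $M>z$ and $X\sim N(0,\sigma_*^2)$. Then
\[
\lim_{\eps\downarrow0}\liminf_{n\to\infty}\inf_{\hat\theta}R_n(\hat\theta,\eps)=\lim_{\eps\downarrow0}\limsup_{n\to\infty}R_n\big(\hat H_n^{*,M}(z),\eps\big)=\EE\ell(X).
\]
\end{theorem}

\begin{proof}
The second equality follows from Theorem \ref{thm_clt} by a diagonal argument, since that theorem holds for every local sequence. It remains to bound the first expression from below. We keep the notation $v$, $\alpha$, $r_n$.

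\emph{Reduction.} Take the outer choice of $(K,T)$, and consider the event that
\[
\tau(y)<\max\{T,\operatorname{dist}(y,W_n)^2\}\quad\text{for all }y\in\RR^d.
\]
By \eqref{eq_cover}, under any local sequence it fails with probability at most $Cv\sum_{r\ge\lfloor\log v\rfloor}r^de^{-cr^2}\to0$. On this event $\tau<T$ on $K$, and every cell whose generator lies in $W_n$ is contained in $K$. The data are then a function of $\eta\cap Z$. As $\ell$ is bounded, it suffices to consider estimators based on $\eta\cap Z$.

\emph{Perturbation.} Let $b$ be a smooth even function which equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. For a small fixed $r_0>0$ and $\theta\in\RR$ define
\[
\psi_n(t)=\int_{r_n}^{r_0}b\Big(\frac{t-z}r\Big)\frac{\mathrm dr}r,\qquad\eps_n=\frac1{c_n\psi_n(z)}\sim\frac1{\alpha\sqrt{v\log v}},\qquad H_{n,\theta}=H+\theta\eps_n\psi_n.
\]
Then $c_n(H_{n,\theta}(z)-H(z))=\theta$. We have $|\psi_n'(t)|\le C/|t-z|$, and $\psi_n'(t)=0$ unless $r_n/2\le|t-z|\le r_0$. So $\eps_n|\psi_n'|/H'\le C\eps_nr_n^{-\gamma}\to0$, and $(H_{n,\theta})$ is a local sequence.

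The corresponding sectional density is $f+\theta\eps_n\chi_n$, where
\[
\chi_n(t)=\int_{-\infty}^t\frac{\psi_n'(s)}{\sqrt{t-s}}\dd s=\int_{r_n}^{r_0}\tilde b\Big(\frac{t-z}r\Big)\frac{\mathrm dr}{r^{3/2}},\qquad\tilde b(x)=\int_{-\infty}^x\frac{b'(s)}{\sqrt{x-s}}\dd s.
\]
Since $|\tilde b(x)|\le C(1+|x|)^{-3/2}$, we have $|\chi_n(t)|\le C|t-z|^{-3/2}$. Also $\chi_n=0$ to the left of $z-r_0$. Let $\hat b(\omega)=\int e^{-i\omega x}b(x)\dd x$ and $\Theta(x)=\int_0^x\hat b$. Then $\Theta(x)=O(x)$ at zero and $\Theta(x)=\pi+O(1/x)$ at infinity. The Fourier transform of $x^{-1/2}\one\{x>0\}$ has squared modulus $\pi/|\omega|$, so Plancherel's identity gives
\[
\int\chi_n^2\dd t=\int_0^\infty\big(\Theta(r_0\omega)-\Theta(r_n\omega)\big)^2\frac{\mathrm d\omega}\omega=\pi^2\alpha\log v+O(1).
\]

\emph{Local asymptotic normality.} Put $g_n=\eps_n\chi_n/f$ on $[z-r_0,T]$ and $g_n=0$ elsewhere. Then $\|g_n\|_\infty\to0$, since $(H_{n,1})$ is a local sequence. For $t\ge z-r_0$ we have $f(t)\ge ct^{-1/2}$. Hence the integral of $\chi_n^2/f$ outside any fixed neighbourhood of $z$ is bounded. Near $z$, $H'$ belongs to $L^p$ for some $p>2$, so H\"older's inequality shows that $f$ is continuous at $z$. With Lemma \ref{lem_qstar} we obtain $v\FF(g_n^2)=O(1)$ and, in probability under $H$,
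\[
\int g_n^2V_n^*\dd F\to\frac{\pi^2q^*(z)}{\alpha f(z)}=\sigma_*^{-2}.
\]
By Lemma \ref{lem_lik}, the log-likelihood ratio of $H_{n,\theta}$ with respect to $H$ equals
\[
\bar\xi_n\big(\log(1+\theta g_n)\big)-\int\big(\theta g_n-\log(1+\theta g_n)\big)V_n^*\dd F,\qquad\mathrm d\bar\xi_n=\mathrm dN_n^*-V_n^*\dd F.
\]
By Lemma \ref{lem_exp} this is $\theta\bar\xi_n(g_n)-\theta^2/(2\sigma_*^2)+o_\PP(1)$, where $\bar\xi_n(g_n)\to N(0,\sigma_*^{-2})$.

For experiments with such an expansion, the local asymptotic minimax theorem \cite[Theorem 3.11.5]{VW} states that all estimators $\tilde\theta_n$ satisfy
\[
\sup_{\Lambda\subset\RR\text{ finite}}\liminf_{n\to\infty}\max_{\theta\in\Lambda}\EE_{n,\theta}\,\ell(\tilde\theta_n-\theta)\ge\EE\ell(X).
\]
Taking $\tilde\theta_n=c_n(\hat\theta-H(z))$ completes the proof.
\end{proof}

\begin{remark}
The asymptotic relative efficiency of $\hat H_n(z)$ is $q(z)/q^*(z)<1$. This is the probability that an extreme point of weight $z$ lies in its own cell. In Wicksell's problem, by contrast, the standard isotonic estimator is efficient \cite{GJV}. Neither of our estimators needs to know $\gamma$. We have not studied limit laws at points where \eqref{eq_smooth} fails, nor an untruncated version of $\hat H_n^{*,M}$.
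\end{remark}

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem_gcm}]
The minorant $\hat U$ touches $U$ at $0$ and $L$, and is affine between consecutive points of contact. If $a$ is the last point of contact in $[0,z]$, then $U(b_0)\ge U(a)+\hat U^r(z)(b_0-a)$. If $b$ is the first one in $[z,L]$, then $U(a_0)\ge U(b)-\hat U^l(z)(b-a_0)$. These give the two inequalities. Convexity gives $U[a,L]\le\hat U^l(L)$ for $a<L$. Conversely, if $\sup_{a<L}U[a,L]$ is finite, the line with this slope through $(L,U(L))$ lies below $U$, and hence below $\hat U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_var}]
(i) The events $\{\tau(0)\ge t\}$ and $\{\tau(y)\ge t\}$ are independent if $\|y\|>2\sqrt t$. So the variance is at most
\[
\nu_d(B)q(t)\int_{\|y\|\le2\sqrt t}\exp\Big(-\int_{(0,t)}\nu_d\big(B(y,\sqrt{t-s})\setminus B(0,\sqrt{t-s})\big)\dd F(s)\Big)\dd y,
\]
where $B(y,r)$ is the ball with centre $y$ and radius $r$. This proves the claim for $t\le M$. Now fix $s_0$ with $F(s_0)>0$, and let $t\ge2s_0+2$ and $s\le s_0$. Then $r=\sqrt{t-s}$ satisfies $r\ge1$ and $\|y\|\le3r$. Consider the chords of $B(y,r)$ parallel to $y$ within distance $r/2$ of the centre. Each has a part of length at least $\|y\|/3$ outside $B(0,r)$. Hence the integrand is at most $e^{-c\|y\|}$.

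(ii) Let $g$ be bounded with bounded support; the general case follows by approximation. For $p=(x,h)$ put $u(p,\eta)=g(h)\one\{x\in W_n,\tau(x)\ge h\}$. The Mecke equation gives $\EE\xi_n(g)=0$. Expanding the square and using the bivariate Mecke equation, with $\Lambda=\nu_d\times\FF$,
\[
\EE\xi_n(g)^2=\EE\int u^2\dd\Lambda+\EE\iint\big(u(p,\eta\cup\{p'\})-u(p,\eta)\big)\big(u(p',\eta\cup\{p\})-u(p',\eta)\big)\Lambda(\mathrm dp)\Lambda(\mathrm dp').
\]
The first factor vanishes unless $h'<h$, and the second unless $h<h'$. So the double integral is zero.

(iii) Write $\mu_n(g)-\FF(g)=v_n^{-1}\xi_n(ge^\phi)+v_n^{-1}\int ge^\phi(V_n-v_nq)\dd F$. Apply (ii) to the first term, and (i) with Minkowski's inequality to the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bracket}]
There are $O(1/\eps)$ members of $\mathcal G$ such that each $g\in\mathcal G$ lies between two of them, $g'\le g\le g''$, with $\FF(g''-g')\le B\eps$. For indicators, take the open and closed segments ending at the quantiles. For the second family, use the continuity of $\phi$.

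Split $\mathcal I_j$ into $O(1/\eps)$ groups of consecutive indices, within each of which $v_n$ varies by a factor of at most $1+\eps$. By Chebyshev's inequality, outside an event of probability $C\varsigma^2\eps^{-4}$ the error is at most $B\eps$ for all chosen functions and for the first and last index $n',n''$ of every group. Since $v_n\mu_n(g)$ increases in both $n$ and $g$,
\[
(1+\eps)^{-1}\mu_{n'}(g')\le\mu_n(g)\le(1+\eps)\mu_{n''}(g'').
\]
The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gronwall}]
Let $a=\sup_{[0,T]}|e_n|$, so that $a<1/2$. As long as $|\delta_n|\le1$ on $[0,t]\subset[0,T]$, equation \eqref{eq_volterra} gives
\[
|\delta_n(t)|\le a+2\int_{(0,t)}|\delta_n(s)|\,k(T-s)\dd\mu_n(s).
\]
By induction over the atoms of $\mu_n$ (Gr\"onwall's inequality),
\[
|\delta_n(t)|\le a\exp\Big(2\int k(T-s)\dd\mu_n(s)\Big)\le ae^{2\phi(T)+1}<1.
\]
By continuity, $|\delta_n|$ does not reach $1$ on $[0,T]$.
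\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_insert}]
Let $\mathcal A_r$ be the $\sigma$-algebra generated by the generators located in $[-5n/4,5n/4]^d$. Let $G_r=\{\tau\le n\text{ on }W_n\}$. By \eqref{eq_cover}, $\PP(G_r)\to1$. Both $G_r$ and, on $G_r$, the measure $N_n$ are determined by the generators within distance $\sqrt n$ of $W_n$. So $E_r'=E_r\cap G_r\in\mathcal A_r$ for large $r$. Let $B_r'$ be the part of $B_r\cap G_r$ on which
\[
\nu_d\{x\in Q_i:\tau(x)\ge a'\}\ge\tfrac12\nu_d(Q_i)q(a'),\qquad i=1,2.
\]
By Lemma \ref{lem_var}(i), $\liminf\PP(B_r')\ge\liminf\PP(B_r)-C/A$.

An insertion preserves $G_r$ and every event $G\in\mathcal A_{r-1}$. After an insertion into a configuration of $B_r'$, the new points are exactly the generators in $W_n\times I$ which lie in their own cell. So each configuration arises from at most one insertion. The Mecke equation gives
\[
\PP(E_r'\cap G)\ge c\,p_r\,\PP(B_r'\cap G),\qquad p_r=(v_nq(a'))^l\,\FF^l(S).
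\]
That is, $\PP(E_r'\mid\mathcal A_{r-1})\ge c\,p_r\PP(B_r'\mid\mathcal A_{r-1})$. By L\'evy's conditional Borel-Cantelli lemma, $E_r'$ occurs infinitely often almost surely on the event $\sum_rp_r\PP(B_r'\mid\mathcal A_{r-1})=\infty$. On the complementary event, the averages of $1-\PP(B_r'\mid\mathcal A_{r-1})$ with weights $p_r$ tend to $1$. By Fatou's lemma, this complementary event has probability at most $1-\liminf\PP(B_r')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_top}]
We have $h_n^+\le\sup_{W_n}\tau$. Apply \eqref{eq_cover} to the largest window in $\mathcal I_j$, with $t=t_{(1+\eps)j}$. The resulting bound $Ce^{-\eps j}$ is summable. So almost surely
\[
h_n^+\le(1+o(1))\,t_{(1+\eps)j}\le(1+o(1))\frac{1+\eps}\theta\,t_{\theta j}.
\]
Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_lik}]
This is the usual argument for hulls of Poisson processes \cite{BR,LM}. Only the finitely many generators in $(K\oplus\sqrt T)\times(0,T]$ matter. Write $Z(\varphi)$ for the set $Z$ built from a configuration $\varphi$. Adding or deleting points outside $Z(\varphi)$ does not change $\min\{\tau,T\}$ on $K$, and hence does not change $Z(\varphi)$. So for $\psi\subset\varphi$ we have $\varphi\cap Z(\varphi)=\psi$ if and only if $\psi\subset Z(\psi)$ and $\varphi\setminus\psi$ avoids $Z(\psi)$. With $\Lambda=\nu_d\times\FF$, the Mecke equation gives, for measurable $G\ge0$,
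\[
\EE G(\eta\cap Z)=\sum_{l\ge0}\frac1{l!}\int G(\psi)\one\{\psi\subset Z(\psi)\}e^{-\Lambda(Z(\psi))}\Lambda^l(\mathrm d\psi).
\]
Compare this formula for $\FF$ and for $e^g\FF$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_qstar}]
Let $\tau_R^*(x)$ be defined as $\tau^*(x)$, with $y$ restricted to $\|y-x\|\le R$. If $\tau(y)<\|y\|^2$ for all $\|y\|\ge R$, then $\tau_R^*(0)=\tau^*(0)$. By \eqref{eq_cover}, this condition fails with probability at most $\eps_R$, where $\eps_R\to0$ as $R\to\infty$, uniformly over the weight measures which dominate $\FF/2$.

In particular, the concave and locally polyhedral function
\[
y\mapsto\tau(y)-\|y\|^2=\min_{(x,h)\in\eta}\big(\|x\|^2+h-2\langle x,y\rangle\big)
\]
attains its maximum. At a maximizer, the origin lies in the convex hull of the locations which attain the minimum. By Carath\'eodory's theorem, $\tau^*(0)=\sum_i\lambda_i(\|x_i\|^2+h_i)$ for some generators with affinely independent locations $x_i$, where the $\lambda_i$ are the barycentric coordinates of the origin. Since $F$ is continuous, the Mecke equation shows that almost surely no such sum equals a given number. Hence $q^*$ is continuous.

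Clearly $\tau^*\ge\tau$. Let $F(t)>0$ and $y\ne0$. With positive probability no generator satisfies $\|x-y\|^2+h<t+\|y\|^2$, while some generator satisfies $\|x\|^2+h<t$. Then $\tau(0)<t\le\tau^*(0)$. Thus $q^*(t)>q(t)$.

Fix $R$ and $t$, and let $V'=\nu_d\{x\in K\ominus R:\tau_R^*(x)\ge t\}$. Once $T\ge R^2+t$,
\[
V'\le V_n^*(t)\le\nu_d\{x\in K\oplus\sqrt T:\tau^*(x)\ge t\}.
\]
By \eqref{eq_windows}, both $K\ominus R$ and $K\oplus\sqrt T$ have volume $(1+o(1))v_n$. So $\EE(V_n^*(t)-V')\le(\eps_R+o(1))v_n$. The event $\{\tau_R^*(x)\ge t\}$ depends only on the generators in a bounded set of fixed size around $x$. Hence $\Var V'=O(v_n)$, and the probability of this event under $F^{(n)}$ tends to its probability under $F$. The latter is within $\eps_R$ of $q^*(t)$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_exp}]
In both cases
\begin{equation}\label{eq_expid}
\EE\exp\Big(\bar\xi_n(g)-\int(e^g-1-g)\bar V_n\dd F^{(n)}\Big)=1.
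\end{equation}
For $N_n^*$ this is Lemma \ref{lem_lik}. For $N_n$, use the filtration which reveals the generators in order of weight. In it, $N_n$ has the continuous compensator $\int V_n\dd F^{(n)}$, and the variable in \eqref{eq_expid} is the final value of the associated exponential local martingale \cite[chapter VI]{Bremaud}. This is a martingale, because it is bounded by a constant times the exponential of a multiple of a Poisson variable.

For large $n$ we have $\bar V_n\dd F^{(n)}\le4v_n\dd F$. Also $e^x-1-x\le x^2$ for $|x|\le1$. Applying \eqref{eq_expid} to $\pm g/\sigma$ gives $\EE\exp(\pm\bar\xi_n(g)/\sigma)\le e^4$, which implies (i).

For (ii), apply \eqref{eq_expid} to $\lambda g_n$, $\lambda\in\RR$. The integral in the exponent is bounded by a constant and tends to $\lambda^2\sigma^2/2$ in probability. The same identity with $2\lambda$ shows that $\exp(\lambda\bar\xi_n(g_n))$ is bounded in $L^2$. By the Cauchy-Schwarz inequality, $\EE\exp(\lambda\bar\xi_n(g_n))\to e^{\lambda^2\sigma^2/2}$ for every $\lambda$. This proves (ii).
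\end{proof}

\end{document}
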